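# A short proof of the McRae–Yang conjecture by reduction of intertwining operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** McRae and Yang conjectured that their tensor functors from the Kazhdan–Lusztig categories of affine $\mathfrak{sl}_2$ at admissible levels to Virasoro modules are isomorphic to quantum Drinfeld–Sokolov reduction. Xu proved this by identifying the images of all indecomposable projectives. We give a much shorter proof, by showing directly that reduction is a tensor functor. We also determine when it is fully faithful on the whole category.

## 1. Introduction

Fix coprime integers $p,q\ge2$, and put
$$k=-2+\frac pq,\qquad c=1-\frac{6(p-q)^2}{pq}.$$
Let $KL^k$ be the category of finite-length grading-restricted generalized $V^k(\mathfrak{sl}_2)$-modules. Let $\mathcal O_c$ be the category of finite-length Virasoro modules of central charge $c$ whose composition factors are simple quotients of reducible Verma modules. Both are braided tensor categories [MY, CJORY]. Write $H=H^0_{DS,+}$ for quantum Drinfeld–Sokolov reduction. A *tensor functor* means a $\mathbb C$-linear strong monoidal functor.

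**Previous results.** McRae and Yang used a universal property to define right exact braided tensor functors
$$F_{p,q}:KL^{-2+p/q}\to\mathcal O_c,\qquad F_{q,p}:KL^{-2+q/p}\to\mathcal O_c .$$
They noted that $H$ was not known to be a tensor functor at these levels. They conjectured that both functors are exact and isomorphic to $H$ [MY, Theorem 7.15, Conjecture 7.16].

Xu [X, Theorem 1.1] proved the conjecture, and proved that both functors are faithful and are fully faithful on projectives. To my knowledge this is the only previous proof. At irrational levels, where the categories are semisimple, Creutzig, Dhillon and Nakatsuka [CDN] used coset realizations to show that reduction is a braided tensor equivalence in types ADE.

**Theorem.**

* **(a)** $H:KL^k\to\mathcal O_c$ is exact and faithful, and it is naturally isomorphic to $F_{p,q}$.
* **(b)** The map $\operatorname{Hom}(M,N)\to\operatorname{Hom}(HM,HN)$ is bijective for every $M$ and every projective $N$. In particular, $F_{p,q}$ is fully faithful on projectives.
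* **(c)** The maps $\Phi_{M,N}:HM\boxtimes HN\to H(M\boxtimes N)$ obtained by reducing intertwining operators make $H$ a braided tensor functor.
* **(d)** $H$ is fully faithful on all of $KL^k$ if and only if $q\ge3$.

*The same statements hold for $F_{q,p}$, with $p$ and $q$ interchanged.*

**What is new.** Parts (a) and (b) contain Xu's theorem, and the main contribution is a simpler proof of it. Parts (c) and (d), and part (b) for non-projective $M$, go beyond the statements of [X]. There $H$ acquires a tensor structure only by transport along a non-canonical isomorphism with $F_{p,q}$.

Xu reconstructs $F_{p,q}(P)$ for each indecomposable projective $P$. He identifies it with $H(P)$ using Virasoro fusion rules, Ext computations in category $\mathcal O$, Nakano's logarithmic extensions and the Kytölä–Ridout theory of staggered modules. He then computes all Hom spaces and adjusts the isomorphisms to make them natural.

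We use none of this, and we never compute $F_{p,q}$. Instead we check that $H$ has the properties that define $F_{p,q}$. Intertwining operators pass to BRST cohomology, so $H$ is lax monoidal (§4). One coefficient shows that the evaluation pairing of the generating Weyl module survives reduction (§5). The zigzag identities then invert the lax structure maps, and duality reduces fullness to counting vacuum vectors (§6).

## 2. Quoted results

### 2.1. Vertex tensor categories

The following description applies to both $KL^k$ and $\mathcal O_c$; see [HLZ] and [CKM, §3.3]. Intertwining operators may be logarithmic.

There is a universal intertwining operator $\mathcal Y_{M,N}$ of type $\binom{M\boxtimes N}{M\ N}$. That is, every intertwining operator of type $\binom{T}{M\,N}$ equals $g\mathcal Y_{M,N}$ for a unique morphism $g:M\boxtimes N\to T$. The operator $\mathcal Y_{M,N}$ is natural in $M$ and $N$, and its coefficients span $M\boxtimes N$. The product $\boxtimes$ is right exact in each variable.

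The left unit constraint $l$ and the braiding $\mathcal R$ are given by
$$l\,\mathcal Y(u,x)m=Y_M(u,x)m,\qquad \mathcal R\,\mathcal Y_{M,N}(m,x)n=e^{xL(-1)}\mathcal Y_{N,M}(n,e^{\pi i}x)m. \tag{1}$$
The right unit constraint is $l\mathcal R$.

The associator $\mathcal A$ is characterized as follows. Given morphisms $\alpha:M_1\boxtimes(M_2\boxtimes M_3)\to T$ and $\beta:(M_1\boxtimes M_2)\boxtimes M_3\to T$, put
$$\mathcal Y^1=\alpha\mathcal Y_{M_1,M_2\boxtimes M_3},\quad \mathcal Y^2=\mathcal Y_{M_2,M_3},\quad \mathcal Y^3=\beta\mathcal Y_{M_1\boxtimes M_2,M_3},\quad \mathcal Y^4=\mathcal Y_{M_1,M_2}.$$
Then $\alpha=\beta\mathcal A$ if and only if
$$\langle\lambda,\mathcal Y^1(m_1,z_1)\mathcal Y^2(m_2,z_2)m_3\rangle=\langle\lambda,\mathcal Y^3(\mathcal Y^4(m_1,z_1-z_2)m_2,z_2)m_3\rangle \tag{2}$$
for all $m_j\in M_j$, all $\lambda$ in the graded dual $T'$, and real $z_1>z_2>z_1-z_2>0$. Both series are evaluated using real logarithms, and both converge absolutely.

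### 2.2. The McRae–Yang functors

Let $e,f,h$ be the standard basis of $\mathfrak{sl}_2$. For $r\ge1$, let $E_r$ be the $r$-dimensional simple module, with highest-weight vector $v_r$. Let $V_r$ be the level-$k$ Weyl module induced from $E_r$, and let $L_r$ be its simple quotient. The $L_r$ are the simple objects of $KL^k$, and $V_1$ is the unit. We use the following facts from [MY, §2.2 and Theorems 1.2–1.4].

* **(K1)** The maximal proper submodule of $V_r$ is either zero or isomorphic to $L_{r'}$ for some $r'>p$.
* **(K2)** $X:=V_2$ is rigid and self-dual, with maps $\mathrm{ev}:X\boxtimes X\to V_1$ and $\mathrm{coev}:V_1\to X\boxtimes X$.
* **(K3)** $KL^k$ has enough projectives, and they are exactly the rigid objects. Each is a direct sum of summands of tensor powers of $X$, and has a finite filtration by Weyl modules.

For $r\in\mathbb Z$ put
$$h_r=\frac{q(r^2-1)}{4p}-\frac{r-1}{2}=\frac{(r-1)\big(q(r+1)-2p\big)}{4p}. \tag{3}$$
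Let $M(h_r)$ be the Virasoro Verma module of central charge $c$ and lowest weight $h_r$, and let $S_r$ be its simple quotient. The unit $\mathbf 1$ of $\mathcal O_c$ is the universal Virasoro vertex operator algebra.

The Kac module $\mathcal K_{2,1}$ is the quotient of $M(h_2)$ by the submodule generated by its singular vector of degree $2$. This vector is unique up to a scalar, since $L(1)$ is nonzero on the two-dimensional degree-$2$ subspace. The module $\mathcal K_{1,2}$ has the same description with $p,q$ interchanged. Both are rigid and self-dual [MS, §2.3 and Theorem 5.7].

Let $\epsilon,\eta$ be the evaluation and coevaluation of $\mathcal K_{2,1}$. The functor $F_{p,q}$ is defined by the following property [MY, Theorems 6.8 and 7.15].

* **(U)** Up to natural isomorphism, $F_{p,q}$ is the unique right exact tensor functor $(F,\Phi):KL^k\to\mathcal O_c$ with an identification $F(X)=\mathcal K_{2,1}$ such that
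$$F(\mathrm{ev})\,\Phi_{X,X}=\epsilon,\qquad \Phi_{X,X}\,\eta=F(\mathrm{coev}).$$

Here the unit isomorphism $F(V_1)\cong\mathbf 1$ is suppressed. The functor $F_{q,p}$ is defined in the same way at level $-2+q/p$, using $\mathcal K_{1,2}$.

### 2.3. The BRST complex

We follow [FF] and [FB, Chapter 15]. Let $\Lambda=\bigoplus_j\Lambda^j$ be the ghost vertex superalgebra, with vacuum $|0\rangle$. It is generated by odd fields
$$\psi(x)=\sum_n\psi(n)x^{-n-1},\qquad \psi^*(x)=\sum_n\psi^*(n)x^{-n},\qquad [\psi(m),\psi^*(n)]_+=\delta_{m+n,0}.$$
They have cohomological degrees $-1,1$ and conformal weights $1,0$, respectively.

For a smooth level-$k$ module $M$, the space $C(M)=M\otimes\Lambda$ is a module over the vertex superalgebra $C(V_1)$. The differential
$$d=\sum_n e(-n)\psi^*(n)+\psi^*(1)$$
is the residue of the field $(e(x)+1)\psi^*(x)$ of $C(V_1)$. By definition $HM=H^0(C(M),d)$.

Let $L^{\rm tot}(n)$ be the sum of the Sugawara and ghost Virasoro modes. Put $\sum_n J(n)x^{-n-1}=\frac12h(x)+{:}\psi(x)\psi^*(x){:}$. Then $H(V_1)=\mathbf 1$ as vertex operator algebras, and the Virasoro action on $HM$ is induced by the operators
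$$L^{\rm DS}(n)=L^{\rm tot}(n)-(n+1)J(n), \tag{4}$$
which commute with $d$.

For $r\in\mathbb Z$, let $\mathbb M_r$ be the affine Verma module of level $k$ and $\mathfrak{sl}_2$-highest weight $r-1$. The principal nilpotent of $\mathfrak{sl}_2$ is also minimal, so [A, Main Theorem] and [KW, Theorem 6.3] give the following.

* **(DS)** $H$ is exact on the affine category $\mathcal O$ at level $k$, and $H(\mathbb M_r)\cong M(h_r)$. If $k-r+1\notin\mathbb Z_{\ge0}$, then $H$ sends the simple quotient of $\mathbb M_r$ to $S_r$.

## 3. Reduction of modules

If $u\in M$ satisfies $e(n)u=0$ for all $n\ge0$, then $u\otimes|0\rangle$ is a cocycle. We denote its class by $[u]$. The first lemma collects standard consequences of (DS); compare [X, §3].

**Lemma 1.**

1. $H$ is an exact and faithful functor $KL^k\to\mathcal O_c$, and $H(L_r)\cong S_r$.
2. $H(V_r)\cong M(h_r)/M(h_r+r)$. In particular, $H(X)\cong\mathcal K_{2,1}$.
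3. In $H(L_r)$ we have $[e(-1)v_r]=-[v_r]\ne0$.

*Proof.* Objects of $KL^k$ lie in the affine category $\mathcal O$, with the degree derivation acting as minus the semisimple part of $L(0)$. So $H$ is exact on $KL^k$. Since $k\notin\mathbb Z$, we have $H(L_r)\cong S_r$. Hence $H$ kills no nonzero object, and an exact functor with this property is faithful.

Inducing the Verma resolution of $E_r$ gives an exact sequence $0\to\mathbb M_{-r}\to\mathbb M_r\to V_r\to0$. Applying $H$ and using $h_{-r}=h_r+r$ proves part 2. In particular, $M(h_r)$ is reducible for $r\ge1$, so $H$ takes values in $\mathcal O_c$.

For part 3, note that $e(-n)$ and $\psi(-n)$ raise $L^{\rm DS}(0)$ by $n-1$. The mode $h(-n)$ raises it by $n$, while $f(-n)$ and $\psi^*(-n)$ raise it by $n+1$. The weight-$h_r$ subspace of $C(L_r)$ is therefore spanned by the vectors $u\otimes|0\rangle$ and $u\otimes\psi(-1)|0\rangle$ with $u\in\mathbb C[e(-1)]v_r$. For such $u$,
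$$d\big(u\otimes\psi(-1)|0\rangle\big)=(e(-1)+1)u\otimes|0\rangle .$$
Thus $[e(-1)v_r]=-[v_r]$, and $[v_r]$ spans the lowest weight space of $S_r$. ∎

**Lemma 2.** Let $N\in KL^k$, and suppose that $N$ is projective or that $q\ge3$. Then $H:\operatorname{Hom}(V_1,N)\to\operatorname{Hom}(\mathbf 1,HN)$ is bijective.

*Proof.* The map is injective by faithfulness, so it suffices to prove
$$\dim\operatorname{Hom}(\mathbf 1,HN)\le\dim\operatorname{Hom}(V_1,N).$$
The left side is subadditive in short exact sequences. The right side is additive, because $V_1$ is projective. By (K3), it therefore suffices to treat $N=V_r$ and, when $q\ge3$, $N=L_r$.

For $r=1$ both sides equal $1$. Let $r\ge2$, and suppose that $g:\mathbf 1\to HN$ is nonzero. Then $HN$ has a composition factor of lowest weight $0$. By (3) and coprimality, $h_s=0$ with $s\ge2$ holds only when $q=2$ and $s=p-1$.

By (K1), the only remaining case is $q=2$ and $N=V_r$ with $h_r=0$. Here $g$ sends the vacuum to a nonzero lowest-weight vector of $M(h_r)/M(h_r+r)$. Since $r\ge2$, this vector is not killed by $L(-1)$. The vacuum is killed by $L(-1)$, a contradiction. ∎

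## 4. Reduction of intertwining operators

Let $\mathcal Y$ be an intertwining operator of type $\binom{T}{M\,N}$ in $KL^k$. Define
$$\widetilde{\mathcal Y}(m\otimes a,x)(n\otimes b)=\mathcal Y(m,x)n\otimes Y_\Lambda(a,x)b .$$
This is a tensor product of intertwining operators, so it is a $C(V_1)$-intertwining operator of type $\binom{C(T)}{C(M)\,C(N)}$. (The verification is the same as for tensor products of modules [FHL, §4.6].)

By the commutator formula, the residue of any field of $C(V_1)$ acts on $\widetilde{\mathcal Y}$ as a superderivation. This applies to $J(0)$ and to $d$. In particular,
$$d\,\widetilde{\mathcal Y}(\xi_1,x)\xi_2=\widetilde{\mathcal Y}(d\xi_1,x)\xi_2+(-1)^{\deg \xi_1}\widetilde{\mathcal Y}(\xi_1,x)\,d\xi_2 .$$
So for degree-zero cocycles $\xi_1,\xi_2$ we may define, coefficient by coefficient,
$$H(\mathcal Y)([\xi_1],x)[\xi_2]=\big[\widetilde{\mathcal Y}(\xi_1,x)\xi_2\big].$$

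Lower truncation and the Jacobi identity pass to cohomology. So does the derivative property, because $L^{\rm DS}(-1)=L^{\rm tot}(-1)$ by (4). Thus $H(\mathcal Y)$ is a Virasoro intertwining operator of type $\binom{HT}{HM\,HN}$. The universal property gives a unique morphism
$$\Phi_{M,N}:HM\boxtimes HN\to H(M\boxtimes N)\quad\text{with}\quad \Phi_{M,N}\,\mathcal Y_{HM,HN}=H(\mathcal Y_{M,N}). \tag{5}$$
It is natural in $M$ and $N$, because $\mathcal Y\mapsto H(\mathcal Y)$ respects composition with module maps in all three slots.

**Proposition 3.** $\Phi$ is compatible with the unit constraints, the braidings and the associators. That is, $(H,\Phi)$ is a braided lax monoidal functor.

*Proof.* The module vertex operator of $HM$ is $H(Y_M)$ by definition. By (1), this gives compatibility with the left unit.

The algebra $\Lambda^0$ is purely even, so it satisfies $Y_\Lambda(a,x)b=e^{xL(-1)}Y_\Lambda(b,-x)a$. Tensor this identity with the second formula in (1) and pass to cohomology. The result is $H(\mathcal R)\Phi_{M,N}=\Phi_{N,M}\mathcal R$. Compatibility with the right unit $l\mathcal R$ follows.

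It remains to prove
$$H(\mathcal A)\,\Phi_{M_1,M_2\boxtimes M_3}\,(1\boxtimes\Phi_{M_2,M_3})=\Phi_{M_1\boxtimes M_2,M_3}\,(\Phi_{M_1,M_2}\boxtimes1)\,\mathcal A. \tag{6}$$
Put $T=(M_1\boxtimes M_2)\boxtimes M_3$. Let $\mathcal Y^1,\dots,\mathcal Y^4$ be the affine operators of §2.1 for $\alpha=\mathcal A$ and $\beta=1_T$, so that (2) holds. By (5) and the characterization of the Virasoro associator, (6) is equivalent to
$$\langle\lambda,H(\mathcal Y^1)(w_1,z_1)H(\mathcal Y^2)(w_2,z_2)w_3\rangle=\langle\lambda,H(\mathcal Y^3)(H(\mathcal Y^4)(w_1,z_1-z_2)w_2,z_2)w_3\rangle \tag{7}$$
for all $w_j\in HM_j$ and $\lambda\in(HT)'$. We may assume that $\lambda$ is supported in one conformal weight $\Delta$.

Choose cocycles $\xi_j\in M_j\otimes\Lambda^0$ representing $w_j$. Pull $\lambda$ back to the cocycles of generalized $L^{\rm DS}(0)$-weight $\Delta$. Extend it to a functional $\tilde\lambda$ on $T\otimes\Lambda^0$ that vanishes in all other weights. As formal series, the two sides of (7) are obtained by applying $\tilde\lambda$ to
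$$\widetilde{\mathcal Y}^1(\xi_1,x_1)\widetilde{\mathcal Y}^2(\xi_2,x_2)\xi_3\qquad\text{and}\qquad\widetilde{\mathcal Y}^3(\widetilde{\mathcal Y}^4(\xi_1,x_0)\xi_2,x_2)\xi_3. \tag{8}$$

The weight spaces of $L^{\rm DS}(0)$ can be infinite-dimensional, so $\tilde\lambda$ need not lie in $T'\otimes(\Lambda^0)'$. However, $J(0)$ is a derivation, and each $\xi_j$ is a finite sum of $J(0)$-eigenvectors. Hence all coefficients in (8) lie in the sum of the $J(0)$-eigenspaces with eigenvalues in one finite set $\Sigma$. We may replace $\tilde\lambda$ by zero on the other $J(0)$-eigenspaces without changing either series.

Since $L^{\rm tot}(0)=L^{\rm DS}(0)+J(0)$, the new $\tilde\lambda$ is supported in the finitely many $L^{\rm tot}(0)$-weights $\Delta+\Sigma$. These generalized weight spaces are finite-dimensional, so now $\tilde\lambda\in T'\otimes(\Lambda^0)'$.

Expand $\tilde\lambda$ and the $\xi_j$ as finite sums of homogeneous pure tensors $\mu\otimes\nu$ and $m_j\otimes a_j$. Corresponding terms on the two sides of (7) are
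$$\langle\mu,\mathcal Y^1(m_1,z_1)\mathcal Y^2(m_2,z_2)m_3\rangle\cdot\langle\nu,Y_\Lambda(a_1,z_1)Y_\Lambda(a_2,z_2)a_3\rangle$$
and
$$\langle\mu,\mathcal Y^3(\mathcal Y^4(m_1,z_1-z_2)m_2,z_2)m_3\rangle\cdot\langle\nu,Y_\Lambda(Y_\Lambda(a_1,z_1-z_2)a_2,z_2)a_3\rangle .$$
All four factors converge absolutely, so each product series converges to the product of the sums. The first factors agree by (2). The second factors agree by associativity of the vertex operator algebra $\Lambda^0$. This proves (7). ∎

## 5. The evaluation survives reduction

**Lemma 4.** $H(\mathrm{ev})\,\Phi_{X,X}\ne0$.

*Proof.* The image $I$ of $\mathrm{ev}$ is nonzero, so it has a simple quotient $L_r$. Let $g:X\boxtimes X\to L_r$ be the resulting surjection, and put $\mathcal Y=g\mathcal Y_{X,X}$. The map $HI\to HV_1$ is injective by exactness. It therefore suffices to show that $H(g)\Phi_{X,X}\ne0$, or equivalently, by (5), that $H(\mathcal Y)\ne0$.

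We first restrict to lowest weight spaces, as in [FZ]. For $a\in\mathfrak{sl}_2$, the Jacobi identity gives
$$[a(n),\mathcal Y(u,x)]=x^n\,\mathcal Y(a(0)u,x)\qquad(u\in E_2,\ n\in\mathbb Z), \tag{9}$$
and, for $u\in X$ and $n\ge1$,
$$\mathcal Y(a(-n)u,x)=\sum_{j\ge0}\binom{-n}{j}\Big((-x)^ja(-n-j)\mathcal Y(u,x)-(-x)^{-n-j}\mathcal Y(u,x)a(j)\Big). \tag{10}$$

Let $\pi:L_r\to E_r$ be the projection onto the lowest weight space, so that $\pi\,a(-n)=0$ for $n\ge1$. Suppose that $\pi\mathcal Y(u,x)u'=0$ for all $u,u'\in E_2$. Then (9) extends this vanishing to all $u'\in X$, and (10) extends it to all $u\in X$. This is impossible, since the coefficients of $\mathcal Y$ span $L_r$.

The coefficients of $\mathcal Y$ are homogeneous for conformal weight. Hence one of them restricts to a nonzero map $\varphi:E_2\otimes E_2\to E_r$. This map is $\mathfrak{sl}_2$-equivariant by (9) with $n=0$, so $r=3$ or $r=1$.

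If $r=3$, then $\varphi(v_2\otimes v_2)$ is a nonzero multiple of $v_3$, and it is a coefficient of $\mathcal Y(v_2,x)v_2$.

If $r=1$, then $\varphi(f(0)v_2\otimes v_2)$ is a nonzero multiple of $v_1$. By (9),
$$f(1)\,\mathcal Y(v_2,x)v_2=x\,\mathcal Y(f(0)v_2,x)v_2 .$$
So $\mathcal Y(v_2,x)v_2$ has a nonzero coefficient of conformal weight $1$. This coefficient has $h(0)$-weight $2$, so it is a multiple of $e(-1)v_1$.

In both cases the coefficient has nonzero class by Lemma 1(3). Therefore
$$H(\mathcal Y)([v_2],x)[v_2]=[\mathcal Y(v_2,x)v_2]\ne0. \qquad ∎$$

## 6. Proof of the Theorem

By Proposition 3 we may suppress associators and unit constraints. Then $\Phi_{V_1,M}$ and $\Phi_{M,V_1}$ are identities. We abbreviate $X\boxtimes M$ to $XM$.

**Step 1: normalization.** Put $K=HX$. By Lemma 1, choose an isomorphism $K\cong\mathcal K_{2,1}$, and use it to transport $\epsilon$ and $\eta$ to $K$.

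Since $K$ is a highest-weight module, duality gives $\operatorname{Hom}(K\boxtimes K,\mathbf 1)\cong\operatorname{End}K=\mathbb C$. By Lemma 4, $H(\mathrm{ev})\Phi_{X,X}=t\epsilon$ for some $t\ne0$. Rescaling the isomorphism by $\sqrt t$ replaces $(\epsilon,\eta)$ with $(t\epsilon,t^{-1}\eta)$, so we may assume $t=1$.

Similarly, $\operatorname{Hom}(V_1,XX)\cong\operatorname{End}X=\mathbb C$ is spanned by $\mathrm{coev}$. The object $XX$ is rigid, hence projective. By Lemma 2, $H(\mathrm{coev})$ spans $\operatorname{Hom}(\mathbf 1,H(XX))$. Thus, for some $b\in\mathbb C$,
$$H(\mathrm{ev})\,\Phi_{X,X}=\epsilon,\qquad \Phi_{X,X}\,\eta=b\,H(\mathrm{coev}). \tag{11}$$

**Step 2: $\Phi_{X,M}$ is invertible for every $M$, and $b=1$.** We adapt the usual proof of the projection formula for dualizable objects (see [FHM]). Define
$$\gamma=H(\mathrm{ev}\boxtimes1_M)\,\Phi_{X,XM}:\ K\boxtimes H(XM)\to HM,$$
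$$\Psi=(1_K\boxtimes\gamma)(\eta\boxtimes1_{H(XM)}):\ H(XM)\to K\boxtimes HM .$$
By (6), naturality of $\Phi$, and (11),
$$\gamma\,(1_K\boxtimes\Phi_{X,M})=H(\mathrm{ev}\boxtimes1_M)\,\Phi_{XX,M}\,(\Phi_{X,X}\boxtimes1_{HM})=\epsilon\boxtimes1_{HM}.$$
The zigzag identity for $K$ now gives
$$\Psi\,\Phi_{X,M}=(1_K\boxtimes\epsilon\boxtimes1_{HM})(\eta\boxtimes1_K\boxtimes1_{HM})=\mathrm{id}.$$
In the other order, naturality, (6), (11) and the zigzag identity for $X$ give
$$\begin{aligned}
\Phi_{X,M}\,\Psi&=H(1_X\boxtimes\mathrm{ev}\boxtimes1_M)\,\Phi_{X,XXM}\,(1_K\boxtimes\Phi_{X,XM})\,(\eta\boxtimes1)\\
&=H(1_X\boxtimes\mathrm{ev}\boxtimes1_M)\,\Phi_{XX,XM}\,\big((\Phi_{X,X}\,\eta)\boxtimes1\big)\\
&=b\,H(1_X\boxtimes\mathrm{ev}\boxtimes1_M)\,H(\mathrm{coev}\boxtimes1_{XM})=b\cdot\mathrm{id}.
\end{aligned}$$
For $M=V_1$ we have $\Phi_{X,M}=1_K$, so these two identities force $b=1$. Hence $\Psi$ is inverse to $\Phi_{X,M}$ for every $M$.

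**Step 3: parts (a) and (c).** Equation (6) with $M_1=X$ reads
$$\Phi_{XM,N}\,(\Phi_{X,M}\boxtimes1)=\Phi_{X,M\boxtimes N}\,(1\boxtimes\Phi_{M,N}).$$
By Step 2 and induction, $\Phi_{M,N}$ is invertible whenever $M$ is a tensor power of $X$. By (K3), it is then invertible for all projective $M$. Both $HM\boxtimes HN$ and $H(M\boxtimes N)$ are right exact in $M$, so a projective presentation gives invertibility for all $M$. With Proposition 3, this proves (c).

Thus $(H,\Phi)$ is an exact tensor functor. By (11) with $b=1$, it satisfies the conditions in (U). Therefore $H\cong F_{p,q}$. With Lemma 1, this proves (a).

**Step 4: parts (b) and (d).** Suppose that $N$ is projective or that $q\ge3$. First let $M$ be projective, and hence rigid, with dual $M^*$. Tensor functors preserve duals, so we have a commutative square
$$\begin{array}{ccc}
\operatorname{Hom}(M,N)&\xrightarrow{\ \sim\ }&\operatorname{Hom}(V_1,N\boxtimes M^*)\\
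\big\downarrow{\scriptstyle H}&&\big\downarrow{\scriptstyle H}\\
\operatorname{Hom}(HM,HN)&\xrightarrow{\ \sim\ }&\operatorname{Hom}(\mathbf 1,H(N\boxtimes M^*)).
\end{array}$$
If $N$ is projective, then $N\boxtimes M^*$ is rigid, hence projective. So under either hypothesis the right arrow is bijective by Lemma 2. The left arrow is then bijective too.

For general $M$, choose a projective presentation $P_1\to P_0\to M\to0$. Then $\operatorname{Hom}(M,N)$ is the kernel of $\operatorname{Hom}(P_0,N)\to\operatorname{Hom}(P_1,N)$. Since $H$ is exact, $\operatorname{Hom}(HM,HN)$ is the kernel of $\operatorname{Hom}(HP_0,HN)\to\operatorname{Hom}(HP_1,HN)$. The projective case identifies these kernels. This proves (b), and it proves full faithfulness on $KL^k$ when $q\ge3$.

If $q=2$, then $p\ge3$ and $h_{p-1}=0=h_1$. The non-isomorphic simple modules $L_1$ and $L_{p-1}$ then have isomorphic nonzero reductions, so $H$ is not full. This proves (d).

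**Step 5: the second functor.** Interchanging $p$ and $q$ leaves $c$ and the tensor category $\mathcal O_c$ unchanged, and replaces $\mathcal K_{2,1}$ by $\mathcal K_{1,2}$. The proof above applies to every ordered coprime pair of integers at least $2$, and to every choice of duality maps $(\epsilon,\eta)$. Applied to $(q,p)$, it gives all the assertions for $F_{q,p}$. ∎
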